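\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The exact number of cuts needed to split a random necklace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necklace with $t$ types of beads can be shared fairly among $k$ thieves with $(k-1)t$ cuts, and some necklaces require this many.
For a long random necklace, Alon, Elboim, Pach and Tardos showed that at least $(k-1)(t+1)/2$ cuts are needed, which leaves the typical number undetermined up to a factor of two.
We determine this number exactly.
For every fixed $k$, the minimum number of cuts for a long random necklace equals $\lfloor(k-1)(t+1)/2\rfloor+1$, except with a probability that decays faster than any power of $t$.
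\end{abstract}

\section{Introduction}

Necklace splitting is the problem of cutting an open string of beads into few pieces and distributing them among $k$ thieves, so that every thief receives the same number of beads of each type.
Suppose there are $t$ types, and that the number of beads of each type is divisible by $k$.
Then $(k-1)t$ cuts always suffice.
This was proved for two thieves by Goldberg and West~\cite{GW} (see also~\cite{AW}), and in general by Alon~\cite{Alon}.
The bound is attained when the beads are sorted by type, but a sorted necklace is far from typical.

How many cuts does a typical necklace require?
Alon, Elboim, Pach and Tardos~\cite{AEPT} studied this question for a uniformly random necklace with $km$ beads of each type.
Their results are of three kinds:
\begin{itemize}
\item
\textbf{Long necklaces, any number of thieves.}
For fixed $k$ and $t$, at least $(k-1)(t+1)/2$ cuts are needed with probability tending to $1$ as $m\to\infty$.
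\item
\textbf{Long necklaces, two thieves.}
For $k=2$ and fixed $t\geq2$, the probability that the minimum number of cuts equals $j$ is polynomially small in $m$ if $j<(t+1)/2$, of order $1/\log m$ if $j=(t+1)/2$, and bounded away from zero if $(t+1)/2<j\leq t$.
The constants depend on $t$, so this does not say which of these last values is typical.
\item
\textbf{Few beads of each type.}
For $m=1$ and large $t$, two thieves need at most $(0.4+o(1))t$ cuts with high probability, and $k$ thieves need $o(kt)$ cuts if $k/\log t$ is large.
\end{itemize}

We show that for a long necklace with many types, and for any fixed number of thieves, the minimum number of cuts is concentrated on the single value
\[
\Big\lfloor\frac{(k-1)(t+1)}{2}\Big\rfloor+1.
\]
To find a splitting with this many cuts, we replace the bead counts by Brownian motions and estimate a second moment.
As in the work of Achlioptas and Naor~\cite{AN} on coloring random graphs, this leads to an inequality for doubly stochastic matrices.
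Ours follows from the matrix-tree theorem.
The second moment alone gives a success probability that is only polynomially small in $t$.
We raise it to nearly $1$ by imposing the constraints one at a time, an approach that is familiar from the perceptron model~\cite{Talagrand,PX,SS}.
Section~2 states the theorem and proves the lower bound, Section~3 proves the upper bound, and Section~4 collects the lemmas used in both.

\section{The model and main result}

Fix $k\geq2$, and for $t\geq2$ and $m\geq1$, put $\ell=tm$ and $n=k\ell$.
The \textbf{$(k,t,m)$-random necklace} is a uniformly random word in $[t]^n$ in which every letter appears $km$ times.
A \textbf{splitting} is a map $\sigma\colon[n]\to[k]$, and its \textbf{cuts} are the positions $i$ with $\sigma(i)\neq\sigma(i+1)$.
A splitting is \textbf{balanced} if every thief receives $\ell$ beads, and \textbf{fair} if every thief receives $m$ beads of each type.

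\begin{theorem}[Main result]
\label{thm.main}
Let $X$ denote the minimum number of cuts in a fair splitting of the $(k,t,m)$-random necklace, and put $s=\lfloor(k-1)(t+1)/2\rfloor+1$.
For every $k\geq2$ and $A\geq1$, there is a constant $C=C(k,A)$ such that for every $t\geq2$,
\[
\lim_{m\to\infty}\Pr(X<s)=0,
\qquad
\limsup_{m\to\infty}\Pr(X>s)\leq\frac{C}{t^A}.
\]
\end{theorem}

By the result of~\cite{AEPT} for two thieves, the right-hand side of the second claim cannot in general be replaced by $0$.

We prove the first claim here, allowing implied constants to depend on $k$ and $t$.
By Stirling's approximation, each balanced splitting is fair with probability
\[
p_m=\frac{(\ell!)^k((km)!)^t}{(m!)^{kt}\,n!}=\Theta\big(m^{-(k-1)(t-1)/2}\big).
\]
A balanced splitting with $j$ cuts is specified by the word $w_0\cdots w_j$ that lists the owners of its intervals, together with a composition of $\ell$ for each thief.
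Hence there are $O(m^{j+1-k})$ such splittings, and the expected number of fair ones is $O(m^{j-(k-1)(t+1)/2})$.
This is the first moment bound of~\cite{AEPT}, and it disposes of every $j<(k-1)(t+1)/2$.

It remains to treat the case in which $j=(k-1)(t+1)/2$ is an integer.
Put
\[
\gamma=j+1-k=\frac{(k-1)(t-1)}{2}\geq1,
\]
and let $N$ denote the number of fair splittings with $j$ cuts.
Then $\E N=O(1)$, and
\begin{equation}
\label{eq.palm}
\Pr(N>0)=p_m\sum_{\sigma}\E\Big[\frac1N~\Big|~\sigma\text{ is fair}\Big],
\end{equation}
where the sum is over balanced splittings with $j$ cuts.
We will show that a fair splitting is usually accompanied by many others.

Let $\sigma$ have owner word $w$, and move its $i$th cut $a_i$ beads to the right, where $a\in\Z^j$.
The result is balanced precisely when $a$ lies in the lattice
\[
\Lambda=\Big\{a\in\Z^j:\sum_{i=1}^ja_i(e_{w_{i-1}}-e_{w_i})=0\Big\}.
\]
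This lattice has rank $j-(k-1)=\gamma$, since every thief appears in $w$.
The $k\times t$ matrix that counts the beads of each type held by each thief changes by
\begin{equation}
\label{eq.F}
F(a)=\sum_{i=1}^j(e_{w_{i-1}}-e_{w_i})B_i(a_i)^\top.
\end{equation}
Here $B_i(b)\in\Z^t$ counts the types of the $b$ beads after the $i$th cut if $b\geq0$, and $-B_i(b)$ counts the types of the $|b|$ beads before it if $b<0$.

Fix $R$, and suppose every interval of $\sigma$ is longer than $2R$.
If $\sigma$ is fair, then distinct zeros $a\in\Lambda$ of $F$ with $\|a\|_\infty\leq R$ give distinct fair splittings with $j$ cuts.
Given that $\sigma$ is fair, the beads of the different thieves are shuffled uniformly and independently.
Consequently, the joint law of the $2Rj$ beads next to the cuts converges to that of independent uniform letters as $m\to\infty$, uniformly in $\sigma$.
For independent uniform letters, $F$ almost surely has infinitely many zeros in $\Lambda$ (Lemma~\ref{lem.recurrence}).
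Given $K$, we may therefore choose $R$ so that the conditional expectation in \eqref{eq.palm} is at most $2/K+o(1)$ for all such $\sigma$.
Only $O_R(m^{\gamma-1})$ balanced splittings with $j$ cuts have an interval of length at most $2R$, and these contribute $o(1)$ to \eqref{eq.palm}.
Thus $\limsup_m\Pr(N>0)=O(1/K)$ for every $K$, which proves the first claim.

The second claim occupies the next section.
Its proof sends $m$ to infinity before estimating anything in terms of $t$.
For this reason, we do not obtain an explicit bound on how large $m$ must be.

\section{Proof of the main result}

From now on, $c$ and $C$ denote positive constants that depend only on $k$ and $A$ unless we say otherwise, and they may change from line to line.
We may assume that $A$ is an integer and that $t$ is large in terms of $k$ and $A$.
Put $D=t-1$.

A \textbf{continuous splitting} is a step function $\sigma\colon[0,k]\to[k]$ that gives every thief a set of length $1$.
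The \textbf{overlap} of two continuous splittings $\sigma,\sigma'$ is the doubly stochastic matrix
\[
\Pi_{ab}=\big|\sigma^{-1}(a)\cap\sigma'^{-1}(b)\big|,
\qquad a,b\in[k].
\]
Let $J$ denote the $k\times k$ matrix with all entries $1/k$, and put
\[
\rho=\rho(\Pi)=\Pi-J,
\qquad
\Delta=\Delta(\Pi)=\det(I-\rho\rho^\top).
\]
We write $\|\rho\|$ for the Frobenius norm.
The singular values of $\rho$ lie in $[0,1]$, so that $\|\rho\|^2\leq k$ and $\max\{0,1-\|\rho\|^2\}\leq\Delta\leq1$.
Lemma~\ref{lem.overlap} supplies a probability measure $\mu$ on continuous splittings with $s$ cuts such that
\begin{equation}
\label{eq.overlap}
\iint\Delta^{-D/2}e^{c_0t\|\rho\|^2}d\mu(\sigma)d\mu(\sigma')\leq t^{C_0},
\end{equation}
where $c_0,C_0>0$ depend only on $k$.
This is the only place where the value of $s$ is used.

Let $W_1,\ldots,W_D$ be independent standard Brownian motions on $[0,k]$, and define
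\[
G_i(\sigma)=(I-J)\bigg(\int_{\sigma^{-1}(a)}dW_i\bigg)_{a\in[k]}.
\]
Then $G_i(\sigma)$ is a standard Gaussian vector in the space $\mathcal{H}\subseteq\R^k$ of vectors with zero sum, and $\E\,G_i(\sigma)G_i(\sigma')^\top=\rho$.
These vectors describe the rescaled unfairness of $\sigma$ in the limit $m\to\infty$, and we wish to make them all vanish.
For $r\in(0,1)$, consider the approximate point mass
\[
\varphi_r(x)=(1-r)^{-(k-1)/2}\exp\Big(-\frac{r\|x\|^2}{2(1-r)}\Big),
\qquad x\in\mathcal{H},
\]
and define
\[
Z_j=Z_j(r)=\int\prod_{i=1}^j\varphi_r(G_i(\sigma))\,d\mu(\sigma),
\qquad j\in\{0,\ldots,D\}.
\]
Each $Z_j$ is positive, and $Z_0=1$.
We claim that
\begin{equation}
\label{eq.claim}
\Pr\Big(Z_D(r)<e^{-\sqrt{t}}\Big)\leq C\Big(\frac{\log^2t}{t}\Big)^A
\qquad\forall r\in(0,1).
\end{equation}

Let us first see why this suffices.
Lemma~\ref{lem.transfer} provides functions $Z^{(m)}$ and $Z^{(m)}(r)$ of the random necklace with three properties: $X>s$ implies $Z^{(m)}=0$, the variable $Z^{(m)}(r)$ converges in distribution to $Z_D(r)$ as $m\to\infty$, and
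\[
\lim_{r\to1}\lim_{m\to\infty}\E\big(Z^{(m)}-Z^{(m)}(r)\big)^2=0.
\]
Put $\eta=e^{-\sqrt t}/2$.
Then Chebyshev's inequality gives
\[
\Pr(X>s)\leq\Pr\big(Z^{(m)}(r)\leq\eta\big)+\eta^{-2}\,\E\big(Z^{(m)}-Z^{(m)}(r)\big)^2.
\]
Sending $m\to\infty$ and then $r\to1$ bounds $\limsup_m\Pr(X>s)$ by the right-hand side of \eqref{eq.claim}.
Since $A$ is arbitrary, the theorem follows.

To prove \eqref{eq.claim}, we reveal the Brownian motions one at a time.
Let $\E_j$ and $\Pr_j$ denote expectation and probability given $W_1,\ldots,W_j$.
Write $\langle\cdot\rangle_j$ for the average over one splitting, or over two independent splittings, drawn from the probability measure $Z_j^{-1}\prod_{i\leq j}\varphi_r(G_i(\sigma))\,d\mu(\sigma)$.
Put
\[
Y_j=Z_j^2\,\Big\langle\Delta^{-(D-j)/2}e^{c_0t\|\rho\|^2}\Big\rangle_j.
\]
Lemma~\ref{lem.gauss}(a) gives $\E\,\varphi_r(G_i(\sigma))\varphi_r(G_i(\sigma'))\leq\Delta^{-1/2}$.
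Hence $Y_0,\ldots,Y_D$ is a nonnegative supermartingale, and $Y_0\leq t^{C_0}$ by \eqref{eq.overlap}.
Next, define
\[
R_j=\frac{Z_{j+1}}{Z_j}=\big\langle\varphi_r(G_{j+1})\big\rangle_j,
\qquad
L_j=-\log\min\Big\{\max\Big\{R_j,\frac12\Big\},2\Big\},
\qquad
S_j=\sum_{i=0}^{j-1}L_i.
\]
Let $\tau$ be the first $j\in\{0,\ldots,D\}$ at which one of the following occurs, with $\tau=\infty$ if there is none:
\[
\text{(i) }Y_j>t^{C_0+A},
\qquad
\text{(ii) }j\geq1\text{ and }R_{j-1}<\tfrac12,
\qquad
\text{(iii) }|S_j|>\sqrt t.
\]
For $j<\tau$, we have $Z_j\geq e^{-S_j}\geq e^{-\sqrt t}$, so it suffices to bound the probability of stopping for each of the three reasons.
By the maximal inequality for supermartingales, (i) occurs with probability at most $t^{-A}$.

Before time $\tau$, two typical splittings are nearly uncorrelated.
To see this, fix $j<D$, work on the event $j<\tau$, and put
\[
b_j=\log t+|S_j|\in[1,2\sqrt t],
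\qquad
p=2A+2.
\]
Since $\Delta\leq1$, we have
\[
\Big\langle\Delta^{-1/2}e^{c_0t\|\rho\|^2}\Big\rangle_j
\leq\frac{Y_j}{Z_j^2}
\leq e^{(C_0+A+2)b_j}.
\]
Thus, the pairs with $c_0t\|\rho\|^2>(C_0+A+2+p)b_j$ contribute at most $e^{-pb_j}\leq t^{-p}$ to $\langle\Delta^{-1/2}\rangle_j$.
All other pairs satisfy $\|\rho\|^2\leq Cb_j/t\leq1/2$, and hence $\Delta\geq1/2$.
It follows that
\begin{equation}
\label{eq.small}
\big\langle\Delta^{-1/2}\|\rho\|^{2q}\big\rangle_j\leq C\Big(\frac{b_j}{t}\Big)^q,
\qquad q\in\{1,p\}.
\end{equation}

Let $g_q$ be obtained from $\varphi_r$ by removing its Hermite components of degree less than $2q$.
Since $\varphi_r$ is even and has Gaussian mean $1$, we have $g_1=\varphi_r-1$.
Lemma~\ref{lem.gauss}(b) and \eqref{eq.small} give
\begin{equation}
\label{eq.var}
\E_j(R_j-1)^2\leq\frac{Cb_j}{t},
\qquad
\E_j\big\langle g_p(G_{j+1})\big\rangle_j^2\leq C\Big(\frac{b_j}{t}\Big)^p.
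\end{equation}
Given $W_1,\ldots,W_j$, the difference $U=R_j-1-\langle g_p(G_{j+1})\rangle_j$ is the orthogonal projection of $R_j-1$ onto the Wiener chaoses of $W_{j+1}$ of order less than $2p$.
By hypercontractivity, the $L^{2p}$ and $L^2$ norms on this space are equivalent, with a constant that depends only on $p$~\cite[Theorem~5.10]{Janson}.
Hence $\E_jU^{2p}\leq C(b_j/t)^p$, and Markov's inequality gives
\[
{\Pr}_j\Big(R_j<\frac12\Big)
\leq{\Pr}_j\Big(|U|>\frac14\Big)+{\Pr}_j\Big(\big|\langle g_p(G_{j+1})\rangle_j\big|>\frac14\Big)
\leq C\Big(\frac{b_j}{t}\Big)^p
\leq\frac{C}{t^{A+1}}.
\]
Summing over $j$, we stop because of (ii) with probability at most $Ct^{-A}$.

Finally, the definition of $L_j$ implies $|L_j|\leq1$, and that both $|L_j+R_j-1|$ and $L_j^2$ are at most $C(R_j-1)^2$.
Since $\E_jR_j=1$, the first bound in \eqref{eq.var} shows that $|\E_jL_j|$ and $\E_jL_j^2$ are at most $Cb_j/t$ when $j<\tau$.
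On this event, the binomial theorem gives
\[
\E_jS_{j+1}^{2A}-S_j^{2A}
\leq Cb_j^{2A-1}|\E_jL_j|+Cb_j^{2A-2}\E_jL_j^2
\leq\frac{C}{t}\Big(\log^{2A}t+S_j^{2A}\Big).
\]
Therefore, $v_j=\E S_{\min\{j,\tau\}}^{2A}$ satisfies $v_0=0$ and $v_{j+1}\leq v_j+(C/t)(\log^{2A}t+v_j)$.
There are fewer than $t$ steps, and so $v_D\leq C\log^{2A}t$.
By Markov's inequality, we stop because of (iii) with probability at most $C(\log^2t/t)^A$.
This proves \eqref{eq.claim}, and with it Theorem~\ref{thm.main}.

\section{Lemmata}

The first lemma adapts the recurrence argument of Conze~\cite{Conze} and Schmidt~\cite{Schmidt} for planar stationary walks to several time parameters.

\begin{lemma}
\label{lem.recurrence}
Let $j$, $\gamma$, $w$ and $\Lambda$ be as in Section~2.
Define $F$ by \eqref{eq.F}, where $B_1,\ldots,B_j$ are independent two-sided random walks with $B_i(0)=0$ whose steps are uniform on the standard basis of $\Z^t$.
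Then almost surely, $F(a)=0$ for infinitely many $a\in\Lambda$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $k$ and $t$.
For $a\in\Lambda$, the matrix $F(a)$ has mean zero and lies in the lattice of integer $k\times t$ matrices with zero row and column sums.
This lattice has rank $2\gamma$.
Fix $K$, and let $E_a$ be the event that $F$ takes the value $F(a)$ at most $K$ times on $\Lambda$.
The walks have stationary increments, so $\alpha=\Pr(E_a)$ does not depend on $a$.
We must show that $\alpha=0$.
Counting the available values, we have for every $h\geq1$ that
\begin{equation}
\label{eq.count}
\sum_{a\in\Lambda}\Pr\big(E_a\cap\{\|F(a)\|\leq h\}\big)\leq CKh^{2\gamma}.
\end{equation}

Fix $M\geq2$.
We claim that as $h\to\infty$, uniformly over $a\in\Lambda$ with $h^2\leq\|a\|\leq Mh^2$,
\begin{equation}
\label{eq.mix}
\Pr\big(E_a\cap\{\|F(a)\|\leq h\}\big)\geq c\alpha\Big(\frac{h^2}{\|a\|}\Big)^\gamma-o(1),
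\end{equation}
where $c$ does not depend on $M$.
Given $\varepsilon>0$, approximate $E_0$ up to probability $\varepsilon$ by an event $E_0'$ that depends on finitely many steps.
Its shift $E_a'$ then approximates $E_a$ equally well.
Omitting the steps on which $E_a'$ depends changes $F(a)$ by a bounded amount and makes it independent of $E_a'$.
For large $h$, the left-hand side of \eqref{eq.mix} is thus at least $\alpha\Pr(\|F(a)\|<h/2)-2\varepsilon$.
Along any subsequence on which $a/h^2$ converges to some $u$, the central limit theorem shows that $F(a)/h$ converges to a centered, possibly degenerate, Gaussian vector in dimension $2\gamma$ with covariance at most $C\|u\|I$.
Since $\|u\|\geq1$, this vector has norm less than $1/2$ with probability at least $c\|u\|^{-\gamma}$.
This proves \eqref{eq.mix}.

Since $\Lambda$ has rank $\gamma$, summing \eqref{eq.mix} over $h^2\leq\|a\|\leq Mh^2$ gives at least $(c\alpha\log M-o(1))h^{2\gamma}$.
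Comparing with \eqref{eq.count}, we get $c\alpha\log M\leq CK$ for every $M$, and so $\alpha=0$.
\end{proof}

In what follows, we identify the cells of a $k\times k$ matrix with the edges of $K_{k,k}$.

\begin{lemma}
\label{lem.trees}
For every doubly stochastic matrix $\Pi$,
\[
\Delta(\Pi)
=\frac{1}{k^{k-2}}\sum_{T\subseteq K_k}\prod_{e\in T}k(\Pi\Pi^\top)_e
=k\sum_{T\subseteq K_{k,k}}\prod_{z\in T}\Pi_z,
\]
where both sums are over spanning trees.
In particular, some spanning tree $T$ of $K_{k,k}$ satisfies $\prod_{z\in T}\Pi_z\geq c\Delta$.
\end{lemma}

\begin{proof}
The matrix $I-\Pi\Pi^\top$ is the Laplacian of $K_k$ with edge weights $(\Pi\Pi^\top)_e$, and $I-\rho\rho^\top=I-\Pi\Pi^\top+J$.
Hence $\Delta$ is $k$ times any principal cofactor of this Laplacian, and the matrix-tree theorem gives the first equality.
The Laplacian of $K_{k,k}$ with edge weights $\Pi_z$ is
\[
\left[\begin{array}{cc}I&-\Pi\\-\Pi^\top&I\end{array}\right].
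\]
Deleting its first row and column and taking the Schur complement of the lower right block produces the same cofactor.
This gives the second equality.
\end{proof}

\begin{lemma}
\label{lem.gauss}
Let $G,G'$ be jointly Gaussian standard vectors in $\mathcal{H}$ with $\E\,GG'^\top=\rho$.
\begin{itemize}
\item[(a)]
We have $\E\varphi_r(G)=1$, and
\[
\E\varphi_r(G)\varphi_r(G')=\det(I-r^2\rho\rho^\top)^{-1/2},
\qquad
\E[\varphi_r(G')\,|\,G=0]=\det(I-r\rho\rho^\top)^{-1/2}.
\]
\item[(b)]
For $q\geq1$, we have $\E g_q(G)g_q(G')\leq C\|\rho\|^{2q}\Delta^{-1/2}$, where $C$ depends only on $k$ and $q$.
\end{itemize}
\end{lemma}

\begin{proof}
The mean of $\varphi_r$ under a centered Gaussian law on $\mathcal{H}$ with covariance $\Sigma$ is $\det((1-r)I+r\Sigma)^{-1/2}$.
Weighting by $\varphi_r(G)$ changes the covariance of $G$ to $(1-r)I$, and that of $G'$ to $I-r\rho^\top\rho$.
Conditioning on $G=0$ changes the covariance of $G'$ to $I-\rho^\top\rho$.
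This gives (a).

By Wick's formula, Hermite components of different degrees, evaluated at $G$ and $G'$, are uncorrelated, while the expected product of the two components of degree $i$ is a homogeneous polynomial of degree $i$ in $\rho$.
Hence $\E g_q(G)g_q(G')$ equals $\det(I-r^2\rho\rho^\top)^{-1/2}$ minus its Taylor polynomial of degree $2q-1$ in the matrix $r\rho$.
This is at most $C\|\rho\|^{2q}$ when $\|\rho\|\leq1/2$, and it is always at most $\Delta^{-1/2}+C$.
Together, these give (b).
\end{proof}

We now prepare the construction of $\mu$.
Let $\mathcal{W}$ be a set of words $w_0\cdots w_q$ over $[k]$ of a common length $q+1\leq3s+1$.
We call $\mathcal{W}$ \textbf{admissible} if every word in $\mathcal{W}$ uses all $k$ letters, changes letter exactly $s$ times, and cannot be broken into a nonempty prefix and a nonempty suffix with no letter in common.
Let $n_a(w)$ denote the number of occurrences of $a$ in $w$, and put
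\[
V=\sum_{w\in\mathcal{W}}\prod_{a=1}^k\frac{1}{(n_a(w)-1)!}.
\]
A \textbf{path} consists of two words $w,w'\in\mathcal{W}$ and an interleaving of the $q$ steps of $w$ with the $q$ steps of $w'$.
Reading the two words in this order produces a sequence of cells $z_0,\ldots,z_{2q}\in[k]^2$, and we let $N_z$ denote the number of times that $z$ occurs in this sequence.
For a $k\times k$ matrix $x$, define
\[
f(x)=\frac{1}{V^2}\sum_{\text{paths}}\prod_{z\in[k]^2}\frac{x_z^{N_z}}{N_z!}.
\]
The next two lemmas produce an admissible $\mathcal{W}$ such that
\begin{equation}
\label{eq.f}
f(x)\leq t^C\Delta(x)^{s/(k-1)}e^{-ct\|\rho(x)\|^2}
\end{equation}
for every doubly stochastic $x$ with positive entries.
Both start from the inequality $y^N/N!\leq\lambda^{-N}e^{\lambda y}$, which shows that any positive numbers $\lambda_z$ satisfy
\begin{equation}
\label{eq.chernoff}
f(x)\leq\frac{1}{V^2}\exp\Big(\sum_z\lambda_zx_z\Big)\sum_{\text{paths}}\prod_{i=0}^{2q}\frac{1}{\lambda_{z_i}}.
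\end{equation}

\begin{lemma}
\label{lem.three}
If $k\geq3$ and $t$ is large, then some admissible $\mathcal{W}$ satisfies \eqref{eq.f}.
\end{lemma}

\begin{proof}
We use words in which consecutive letters differ, so that $q=s$ and the words are walks in $K_k$.
For an edge $e$ of $K_k$, let $s_e$ denote the number of times that the walk traverses $e$.
We first find a set $\mathcal{W}$ of at least $t^{-C}(k-1)^s$ walks with common values $s_e=s/\binom k2+O(1)$.

Put $h=\lfloor s/k!\rfloor-2$.
By pigeonhole, there is a family of at least $(k-1)^h/(h+1)^{k^2}$ walks of length $h$ with the same traversal counts.
Concatenate one walk from each of the $k!$ images of this family under permutations of $[k]$, separating consecutive walks by one extra letter, and extend the result to length $s$.
Up to $O(1)$ steps, every edge is traversed equally often.
A second application of pigeonhole makes the counts $s_e$ common to all of the walks.
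The resulting $\mathcal{W}$ is admissible because $s_e\geq2$ for every $e$.
Also, $n_a(w)=s/k+O(1)$, and so Stirling's approximation gives
\begin{equation}
\label{eq.V}
V\geq t^{-C}\exp(s)\Big(\frac{k(k-1)}{s}\Big)^s.
\end{equation}

For $e=\{a,a'\}$, put $H_e=\sum_b\sqrt{x_{ab}x_{a'b}}$, and define $H_e'$ in the same way from $x^\top$.
Following the change of measure of Donsker and Varadhan~\cite{DV}, we compare paths with a reversible Markov chain on $[k]^2$ whose stationary law is proportional to $x$.
Its jump rates are
\[
Q\big((a,b),(a',b)\big)=\frac{s_{aa'}}{2H_{aa'}}\sqrt{\frac{x_{a'b}}{x_{ab}}},
\qquad
Q\big((a,b),(a,b')\big)=\frac{s_{bb'}}{2H'_{bb'}}\sqrt{\frac{x_{ab'}}{x_{ab}}}
\]
for $a'\neq a$ and $b'\neq b$.
Take $\lambda_z=\sum_{z'}Q(z,z')$.
Then $\sum_z\lambda_zx_z=2s$, and along every path, the square roots telescope to give
\[
\prod_{i=0}^{2s}\frac{1}{\lambda_{z_i}}
=\prod_{i=0}^{2s-1}\frac{Q(z_i,z_{i+1})}{\lambda_{z_i}}
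\cdot\frac{\sqrt{x_{z_0}}}{\lambda_{z_{2s}}\sqrt{x_{z_{2s}}}}
\cdot\prod_e\Big(\frac{4H_eH_e'}{s_e^2}\Big)^{s_e}.
\]
A path is determined by its sequence of cells, so the first factor sums to at most $k^2$.
The second factor is at most $4\sqrt k$.
Indeed, given $z=(a,b)$, put $\delta=1-x_z$ and choose $a'\neq a$ with $x_{a'b}\geq\delta/k$.
Then $x_{a'b}\leq\delta$, and Cauchy--Schwarz over the other columns gives $H_{aa'}\leq2\sqrt\delta$, whence $\lambda_z\sqrt{x_z}\geq1/(4\sqrt k)$.
In the third factor, convexity gives $\prod_e(2/s_e)^{s_e}\leq(k(k-1)/s)^s$.
Combining these bounds with \eqref{eq.chernoff} and \eqref{eq.V}, we obtain
\[
f(x)\leq t^C\prod_e(H_eH_e')^{s_e}.
\]
Since $\Delta$ and $\|\rho\|$ are invariant under transposition, it remains to show that
\begin{equation}
\label{eq.hell}
\prod_eH_e^{2s_e}\leq C\Delta(x)^{s/(k-1)}e^{-ct\|\rho(x)\|^2}.
\end{equation}
Write $H_e^2=\beta_eP_e$, where $P_e=k(xx^\top)_e$.
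Cauchy--Schwarz gives $\beta_e\leq1$.
We treat the two factors separately.

A uniformly random spanning tree of $K_k$ contains each edge with probability $2/k$.
The numbers $(k-1)s_e/s=2/k+O(1/s)$ have the same sum as these probabilities.
Any two edges of $K_k$ lie on a common cycle, so there are two spanning trees that differ by exchanging them.
Differences of indicator vectors of spanning trees therefore span all vectors with zero sum.
It follows that there is a probability distribution $\pi_T=k^{2-k}(1+O(1/s))$ on spanning trees under which each $e$ has probability exactly $(k-1)s_e/s$.
The weighted arithmetic--geometric mean inequality and Lemma~\ref{lem.trees} then give
\[
\prod_eP_e^{(k-1)s_e/s}
=\prod_T\Big(\prod_{e\in T}P_e\Big)^{\pi_T}
\leq\sum_T\pi_T\prod_{e\in T}P_e
\leq\Big(1+\frac Cs\Big)\Delta(x).
\]
Hence $\prod_eP_e^{s_e}\leq C\Delta(x)^{s/(k-1)}$.

Now put $\zeta=1-\min_e\beta_e$.
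We claim that $\|\rho(x)\|^2\leq C\zeta$, and for this we may assume that $\zeta$ is small.
For $e=\{a,a'\}$, the numbers $y^e_b=\sqrt{x_{ab}x_{a'b}}$ satisfy
\[
\sum_b\Big(y_b^e-\frac{H_e}{k}\Big)^2=\frac{H_e^2}{k}\Big(\frac1{\beta_e}-1\Big),
\]
and so $y_b^e=(H_e/k)(1+O(\sqrt\zeta))$.
For distinct $a,a',a''$, we have $x_{ab}=y_b^{aa'}y_b^{aa''}/y_b^{a'a''}$.
Thus each row of $x$ is constant up to a factor $1+O(\sqrt\zeta)$, which proves the claim.
Finally, $\prod_e\beta_e^{s_e}\leq(1-\zeta)^{\min_es_e}\leq e^{-ct\|\rho(x)\|^2}$, and \eqref{eq.hell} follows.
\end{proof}

The last step needed three distinct thieves.
With two thieves, we obtain the exponential factor in \eqref{eq.f} by doubling every letter, which makes the spacing of the cuts more regular.

\begin{lemma}
\label{lem.two}
If $k=2$ and $t$ is large, then some admissible $\mathcal{W}$ satisfies \eqref{eq.f}.
\end{lemma}

\begin{proof}
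Let $\mathcal{W}$ consist of the single word $11221122\cdots$ of length $2s+2$.
It is admissible, and Stirling's approximation gives $V\geq t^{-C}(e/s)^{2s}$.
The matrix $x$ has diagonal entries $(1+y)/2$ and off-diagonal entries $(1-y)/2$ for some $y\in(-1,1)$, so that $\|\rho(x)\|^2=y^2$ and $\Delta(x)=1-y^2$.

Consider a path $z_0,\ldots,z_{4s+2}$.
After $i$ steps of one word and $i'$ steps of the other, the cell $z_{i+i'}$ is diagonal precisely when $\lfloor i/2\rfloor+\lfloor i'/2\rfloor$ is even.
Hence $z_0$ and $z_{4s+2}$ are diagonal, and among the cells of odd index, exactly $s+1$ are diagonal and $s$ are not.
For each of the remaining $2s$ indices, one of the two possible incoming steps gives a diagonal cell and the other does not.
If $1/\lambda_z$ equals $\alpha$ on the diagonal and $\beta$ off the diagonal, it follows that
\[
\sum_{\text{paths}}\prod_i\frac1{\lambda_{z_i}}\leq2^{2s+1}\alpha^{s+3}\beta^s(\alpha+\beta)^{2s}.
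\]
Let $u\in(-1,1)$ solve $y=3u/(2+u^2)$, so that $1-uy=2(1-u^2)/(2+u^2)$, and take
\[
\alpha=\frac{1-uy}{2s(1-u)},
\qquad
\beta=\frac{1-uy}{2s(1+u)}.
\]
Then $\sum_z\lambda_zx_z=4s$ and $\alpha\leq1$, and so \eqref{eq.chernoff} gives
\[
f(x)\leq t^C\bigg(\frac{(1-uy)^4}{(1-u^2)^3}\bigg)^s.
\]
Since $1-y^2=(1-u^2)(4-u^2)/(2+u^2)^2$ and $|y|\leq3|u|/2$, we have
\[
\frac{(1-uy)^4}{(1-u^2)^3}
=\frac{16(1-u^2)}{(2+u^2)^4}
=(1-y^2)\cdot\frac{16}{16+12u^2-u^6}
\leq(1-y^2)e^{-cy^2}.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem.overlap}
For large $t$, some probability measure $\mu$ on continuous splittings with $s$ cuts satisfies \eqref{eq.overlap}.
\end{lemma}

\begin{proof}
Take $\mathcal{W}$ from Lemma~\ref{lem.three} or~\ref{lem.two}.
Choose $w\in\mathcal{W}$, assign positive lengths to its positions so that the lengths belonging to each letter sum to $1$, and lay down intervals with these lengths and owners.
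This produces a continuous splitting with $s$ cuts.
We measure the simplex of $N$ positive numbers with sum $y$ by using $N-1$ of them as coordinates, so that its volume is $y^{N-1}/(N-1)!$.
The set of all choices then has volume $V$.
Let $\mu$ be the law of the splitting obtained from a uniformly random choice.

By admissibility, each of the $q$ interior endpoints has a continuous distribution.
Two independent samples therefore almost surely share no interior endpoint, and so they determine a path.
The cells visited by this path form a connected spanning subgraph $\Gamma$ of $K_{k,k}$, which is the support of $\Pi$.
In particular, $\Delta>0$ by Lemma~\ref{lem.trees}.

Fix a path and a spanning tree $T\subseteq\Gamma$.
The common refinement of the two partitions has $N_z$ intervals in cell $z$, of total length $\Pi_z$.
As coordinates, use the entries $\Pi_z$ with $z\in\Gamma\setminus T$, together with all but one of the interval lengths in each cell of $\Gamma$.
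The entries on $T$ are recovered from the row and column sums by removing leaves one at a time.
Thus this change of coordinates and its inverse are both affine with integer coefficients, and the Jacobian is $\pm1$.
On the event that the given path occurs, $(\Pi_z)_{z\in\Gamma\setminus T}$ consequently has density
\begin{equation}
\label{eq.density}
\frac1{V^2}\prod_{z\in\Gamma}\frac{\Pi_z^{N_z-1}}{(N_z-1)!}.
\end{equation}
There are at most $C$ pairs $(\Gamma,T)$.
By Lemma~\ref{lem.trees}, it suffices to fix one, and to bound the part of \eqref{eq.overlap} on which $\Pi$ has support $\Gamma$ and $\prod_{z\in T}\Pi_z\geq c\Delta$.

For such a $\Pi$, put $\vartheta=\Delta/t$ and $x=(1-\vartheta)\Pi+\vartheta J$.
Then $x$ is doubly stochastic with positive entries.
Since $\Pi_z\leq x_z/(1-1/t)$ and $\sum_zN_z\leq Ct$, the sum of \eqref{eq.density} over all paths with support $\Gamma$ is at most
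\begin{equation}
\label{eq.density2}
t^Cf(x)\prod_{z\in\Gamma}\frac1{x_z}.
\end{equation}
We have $\|\rho(x)\|\geq\|\rho\|/2$ and $\prod_{z\in T}x_z\geq c\Delta$.
Since $\Delta(\cdot)$ is a polynomial, we also have $\Delta(x)\leq\Delta+C\vartheta=(1+C/t)\Delta$.
For $z\in\Gamma\setminus T$, we use $x_z\geq c\Pi_z^{1-\varepsilon}\vartheta^\varepsilon$ with $\varepsilon=1/(2k^3)$.
By \eqref{eq.f}, the quantity \eqref{eq.density2} is then at most
\[
t^C\Delta^{\frac{s}{k-1}-1-\frac1{2k}}e^{-ct\|\rho\|^2}\prod_{z\in\Gamma\setminus T}\Pi_z^{\varepsilon-1}.
\]
Since $s\geq(k-1)(t+1)/2+1/2$, the exponent of $\Delta$ is at least $(t-1)/2=D/2$.
The final product has integral at most $C$ over the unit cube.
Taking $c_0$ to be the constant $c$ in the last display gives \eqref{eq.overlap}.
\end{proof}

The last two lemmas take us back to the necklace.
In both, $t$ is fixed and $m\to\infty$, and constants with a subscript $t$ may depend on $t$.
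Given a continuous splitting $\sigma$ with $s$ cuts, multiply its interval lengths by $\ell$, and for each thief, round down the partial sums of that thief's lengths.
This produces a balanced splitting $\sigma_m$ with at most $s$ cuts.
For two such splittings, the number $M_{ab}$ of beads given to $a$ by $\sigma_m$ and to $b$ by $\sigma_m'$ satisfies
\begin{equation}
\label{eq.round}
|M_{ab}-\ell\,\Pi_{ab}|\leq C_t.
\end{equation}

\begin{lemma}
\label{lem.local}
Suppose $\Delta>0$, and put $\psi_m=\Pr(\sigma_m\text{ and }\sigma_m'\text{ are fair})/p_m^2$.
Then $\psi_m\leq C_t\Delta^{-D/2}$ for every $m$, and $\psi_m\to\Delta^{-D/2}$.
\end{lemma}

\begin{proof}
Let $\Pr_*$ denote the law under which the $n$ beads have independent uniform types.
The random necklace is obtained by conditioning on the event $E$ that every type appears $km$ times, and fairness of any splitting implies $E$.
Put $\kappa=\sqrt t\,(2\pi m)^{-D/2}$.
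By Stirling's approximation, $\Pr_*(\sigma_m\text{ is fair})\sim\kappa^k$ and $\Pr_*(E)\sim\kappa k^{-D/2}$.
Hence, uniformly in the two splittings,
\begin{equation}
\label{eq.psi}
\psi_m=(1+o(1))\,k^{-D/2}\kappa^{-(2k-1)}\,{\Pr}_*(\sigma_m\text{ and }\sigma_m'\text{ are fair}).
\end{equation}

Under $\Pr_*$, the vectors of type counts in the $k^2$ cells are independent multinomials, and the one in cell $z$ takes any given value with probability at most $C_t(M_z+1)^{-D/2}$.
Let $T$ be the tree from Lemma~\ref{lem.trees}.
Given the counts outside of $T$, fairness of both splittings determines the counts on $T$.
Since \eqref{eq.round} implies $M_z+1\geq c_tm\Pi_z$, the probability in \eqref{eq.psi} is at most
\[
C_t\prod_{z\in T}(m\Pi_z)^{-D/2}\leq C_t\kappa^{2k-1}\Delta^{-D/2}.
\]
This proves the first claim.

For the limit, let $\xi\in\R^D$ be the centered vector of indicators of the first $D$ types of a single bead, with characteristic function $\chi$ and covariance $\Sigma$.
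Note that $\det\Sigma=t^{-t}$.
Fourier inversion expresses the probability in \eqref{eq.psi} as
\[
\frac{1}{(2\pi)^{(2k-1)D}}\int\prod_{a,b}\chi(\theta_a-\theta_b')^{M_{ab}}\,d\theta\,d\theta',
\]
where $\theta_1,\ldots,\theta_k,\theta_1',\ldots,\theta_{k-1}'$ range over $[-\pi,\pi]^D$ and $\theta_k'=0$.
We have $|\chi(\theta)|\leq\exp(-c_t\operatorname{dist}(\theta,2\pi\Z^D)^2)$, and $M_z$ grows linearly in $m$ for every $z\in T$.
For large $m$, the integrand is thus bounded by $\exp(-c'm\|(\theta,\theta')\|^2)$, where $c'>0$ depends on $t$ and $\Pi$.
After rescaling by $\sqrt\ell$, dominated convergence applies.
The limiting Gaussian integral has matrix $\mathcal{L}\otimes\Sigma$, where $\mathcal{L}$ is the Laplacian of $K_{k,k}$ with weights $\Pi$ and one vertex deleted.
Since $(2\pi\ell)^{-D/2}(\det\Sigma)^{-1/2}=\kappa$, the probability is asymptotic to $\kappa^{2k-1}(\det\mathcal{L})^{-D/2}$.
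Lemma~\ref{lem.trees} gives $\det\mathcal{L}=\Delta/k$, and so the second claim follows from \eqref{eq.psi}.
\end{proof}

Let $N(\sigma_m)$ be the $k\times t$ matrix that counts the beads of each type held by each thief.
Fix an orthonormal basis $u_1,\ldots,u_D$ of the vectors in $\R^t$ with zero sum, and put $G_i^{(m)}(\sigma)=N(\sigma_m)u_i/\sqrt m\in\mathcal{H}$.

\begin{lemma}
\label{lem.transfer}
Let $\mu$ satisfy \eqref{eq.overlap}, and define
\[
Z^{(m)}=\frac{\mu\{\sigma:\sigma_m\text{ is fair}\}}{p_m},
\qquad
Z^{(m)}(r)=\int\prod_{i=1}^D\varphi_r\big(G_i^{(m)}(\sigma)\big)d\mu(\sigma).
\]
Then $X>s$ implies $Z^{(m)}=0$, the variable $Z^{(m)}(r)$ converges in distribution to $Z_D(r)$, and
\[
\lim_{r\to1}\lim_{m\to\infty}\E\big(Z^{(m)}-Z^{(m)}(r)\big)^2=0.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\sigma_m$ has at most $s$ cuts.

For any finite collection of continuous splittings, the central limit theorem for sampling without replacement shows that the vectors $G_i^{(m)}(\sigma)$ converge jointly to centered Gaussian vectors.
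By \eqref{eq.round}, the limiting covariance of $G_i^{(m)}(\sigma)$ and $G_{i'}^{(m)}(\sigma')$ is $\Pi-J$ if $i=i'$, and zero otherwise.
The limit is therefore the family $G_i(\sigma)$.
Since $\varphi_r$ is bounded and continuous, Fubini's theorem and bounded convergence show that every moment of $Z^{(m)}(r)$ converges to that of $Z_D(r)$.
For fixed $r$, these variables are uniformly bounded, and so the second claim follows.

For the third claim, we expand the square.
Lemma~\ref{lem.local} and \eqref{eq.overlap} allow us to apply dominated convergence to get
\[
\lim_{m\to\infty}\E\big(Z^{(m)}\big)^2=\iint\Delta^{-D/2}d\mu\,d\mu.
\]
Next, given that $\sigma_m$ is fair, the beads of the different thieves are shuffled uniformly and independently.
Applying the same central limit theorem to each thief shows that $G_1^{(m)}(\sigma'),\ldots,G_D^{(m)}(\sigma')$ then converge to independent centered Gaussian vectors with covariance $I-\Pi^\top\Pi$.
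On $\mathcal{H}$, this equals $I-\rho^\top\rho$, which is the covariance of $G_i(\sigma')$ given $G_i(\sigma)=0$.
Hence Lemma~\ref{lem.gauss}(a) and bounded convergence give
\begin{align*}
\lim_{m\to\infty}\E\,Z^{(m)}Z^{(m)}(r)&=\iint\det(I-r\rho\rho^\top)^{-D/2}d\mu\,d\mu,\\
\lim_{m\to\infty}\E\big(Z^{(m)}(r)\big)^2&=\iint\det(I-r^2\rho\rho^\top)^{-D/2}d\mu\,d\mu.
\end{align*}
As $r\to1$, both integrals increase to $\iint\Delta^{-D/2}d\mu\,d\mu$, which is finite by \eqref{eq.overlap}.
The three terms therefore cancel in the limit.
\end{proof}

\end{document}
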